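\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dO}{\partial\Omega}
\DeclareMathOperator{\re}{Re}

\title[Short proofs for boundary spike layers]{Boundary spike layers of the singular Keller--Segel system: short proofs of existence, profiles and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carrillo, Li, Wang and Yang studied the Keller--Segel consumption model with logarithmic sensitivity under zero-flux and Dirichlet boundary conditions. They proved that each mass determines a unique steady state, which forms a boundary spike layer when the nutrient diffuses slowly. In a ball they also found the slope and thickness of the layer and proved its exponential stability. We give short, self-contained proofs of these results. The stationary theorems follow from two applications of the maximum principle, valid in every dimension and every smooth bounded domain. Stability is reduced to an eigenvalue problem, which is settled by two integrations by parts. With no extra work, the expansions extend to general domains and the stability theorem to nonradial perturbations.
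\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary and outer unit normal $\nu$. We consider the model of Keller and Segel \cite{KS} for cells of density $u$ that consume a nutrient of concentration $w$ and climb the gradient of its logarithm:
\begin{equation}\label{KS}
\begin{cases}
u_t=\nabla\cdot(\nabla u-pu\nabla\log w)&\text{in }\Omega,\\
w_t=\e\Delta w-uw&\text{in }\Omega,\\
(\nabla u-pu\nabla\log w)\cdot\nu=0,\quad w=b&\text{on }\dO,\\
(u,w)(\cdot,0)=(u_0,w_0).
\end{cases}
\end{equation}
Here $p,\e,b$ are positive constants, and the mass $m=\int_\Omega u>0$ is conserved. For small $\e$ the cells gather at the boundary, where the nutrient is supplied, and in the interior $w$ comes close to the singularity of the logarithm.

On the half-line, the steady state was computed and shown to be stable in \cite{CLW}. For linear sensitivity in bounded domains, steady states were constructed in \cite{BL,LWY}, their layers were described in \cite{LWY}, and their stability was studied in \cite{LL}. Refined expansions for related nonlocal problems, whose layers decay exponentially, are in \cite{LMY}. For logarithmic sensitivity, unique solvability of the stationary problem was studied in \cite{AL}. The work closest to ours is that of Carrillo, Li, Wang and Yang \cite{CLWY}, whose theorems we reprove. References to its statements follow the preprint of October 2024.

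As in \cite{CLWY}, the stationary problem reduces to one equation. Let $(U,W)$ be a positive steady state of class $C^1(\overline\Omega)\cap C^2(\Omega)$ with mass $m$. Then $q=UW^{-p}$ satisfies $\nabla\cdot(W^p\nabla q)=0$ and $\partial_\nu q=0$, so $q$ is constant by the strong maximum principle and Hopf's lemma. Thus the steady states are exactly the positive solutions of
\begin{equation}\label{nonlocal}
\e\Delta W=UW\ \text{ in }\Omega,\qquad W=b\ \text{ on }\dO,\qquad U=\frac{mW^p}{\int_\Omega W^p}.
\end{equation}
The main result of \cite{CLWY} consists of four theorems, and we prove all four:
\begin{enumerate}
\item[(G1)] existence and uniqueness for \eqref{nonlocal} (Theorem \ref{th1});
\item[(G2)] the spike-layer profile as $\e\to0$ (Theorem \ref{th2});
\item[(G3)] the slope, the thickness and the limit $p\to\infty$ in a ball (Theorem \ref{th3});
\item[(G4)] nonlinear exponential stability in a ball (Theorem \ref{th4}).
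\end{enumerate}
We use classical elliptic theory and standard facts about analytic semigroups. No result on chemotaxis systems is assumed.

\medskip
\noindent{\bf Strategy of the proofs and structure of the paper.}
The results are stated in Section 2. In Section 3 we rescale \eqref{nonlocal} to a local problem with one parameter, the width $\ell$ of the layer. If $\tau$ is the torsion function of $\Omega$, then $(\ell+k\tau)^{-2/p}$ has the correct boundary value. It is a supersolution in all of $\Omega$ for small $k$ and a subsolution for large $k$. This one computation yields (G1), the bounds in (G2) and the limit $p\to\infty$. It replaces the rescaled gradient estimate, the interior estimate by balls, the matching of boundary barriers and the compactness arguments of \cite{CLWY}.

In Section 4 we apply the maximum principle to the quotient of the solution and the half-line profile. The quotient turns out to be $1+O(\operatorname{dist}(x,\dO))$. The expansions in (G3) are read off from this in Section 5, with no radial barriers and no distinction between dimensions.

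In Section 6 we choose logarithmic unknowns in which \eqref{KS} is semilinear, with homogeneous Neumann and Dirichlet conditions. We show that the linearization has no eigenvalue with nonnegative real part. A single contraction then gives global existence and decay. This replaces the six time-weighted energy estimates of \cite[Lemmas 6.7--6.12]{CLWY} and the separate local theory.

Several ingredients are borrowed. Moving the unknown constant into the boundary value and using monotonicity of the mass follows \cite[Section 3]{CLWY}; see also \cite{BL}. Our barrier adapts the device of Lazer and McKenna \cite{LM}, who combined powers of the first eigenfunction with Hopf's lemma. Comparison with the one-dimensional profile is classical for boundary blow-up problems \cite{BM}. The inequality $\Delta\log W\ge0$, the unknown $uw^{-p}$, and a radial form of the cancellation behind Lemma \ref{spec} all appear in \cite[Section 6]{CLWY}. Neumann potentials are used for nonradial energy estimates in related models in \cite{CLS,CXX}, and \cite{CXX} exploits the same cancellation. Linearized stability is a classical method \cite{Henry}, applied to the model with linear sensitivity in \cite{LL}.

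\section{Main results}

We write $d(x)=\operatorname{dist}(x,\dO)$ and $\Omega_\delta=\{x\in\Omega:d(x)<\delta\}$. The area of the boundary is $|\dO|$, which equals $2$ if $n=1$. The notation $f\sim g$ means that $f/g$ lies between two positive constants.

\begin{theorem}\label{th1}
For all $n\ge1$ and $\e,p,m,b>0$, problem \eqref{nonlocal} has exactly one positive classical solution $(U_\e,W_\e)$. It is smooth on $\overline\Omega$, and it is the only positive classical steady state of \eqref{KS} with mass $m$.
\end{theorem}

The following is the notion of thickness in \cite[Definition 2.1]{CLWY}.

\begin{definition}\label{def}
The layer has \emph{thickness of order $\e$} if the following holds whenever $x_\e\in\Omega$ and $d(x_\e)/\e\to\theta\in[0,\infty]$ as $\e\to0$. The limit of $W_\e(x_\e)$ exists; it equals $b$ if $\theta=0$, lies in $(0,b)$ if $0<\theta<\infty$, and equals $0$ if $\theta=\infty$.
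\end{definition}

\begin{theorem}\label{th2}
Let $n\ge1$ and fix any $\e_0>0$. Uniformly for $0<\e\le\e_0$ and $x\in\Omega$,
\begin{equation}\label{profile}
U_\e(x)\sim\frac1\e\Big(1+\frac{d(x)}\e\Big)^{-2},\qquad
W_\e(x)\sim\Big(1+\frac{d(x)}\e\Big)^{-2/p}.
\end{equation}
In particular, $U_\e\le C_\delta\,\e$ and $W_\e\le C_\delta\,\e^{2/p}$ in $\Omega\setminus\Omega_\delta$ for each $\delta>0$. The layer has thickness of order $\e$.
\end{theorem}

Let $\omega_n$ be the area of the unit sphere, and let $\alpha_n(R)=\omega_nR^n/n$ be the volume of $B_R=B_R(0)$.

\begin{theorem}\label{th3}
Let $\Omega=B_R\subset\R^n$, $n\ge1$. Then $U_\e$ and $W_\e$ are radial, and $U_\e'(r),W_\e'(r)>0$ for $0<r\le R$.
\begin{enumerate}
\item[(i)] As $\e\to0$,
\begin{align*}
U_\e'(R)&=\frac{p^4m^3}{2(p+2)^2\omega_n^3R^{3(n-1)}}\,\frac1{\e^2}+O\Big(\frac{|\log\e|}\e\Big),\\
W_\e'(R)&=\frac{pmb}{(p+2)\omega_nR^{n-1}}\,\frac1\e+O(|\log\e|).
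\end{align*}
For fixed $c\in(0,b)$, the radius $r_\e$ at which $W_\e=c$ satisfies
\[
R-r_\e=\big((b/c)^{p/2}-1\big)\frac{2n(p+2)}{mp^2}\,\frac{\alpha_n(R)}R\,\e+O(\e^2|\log\e|).
\]
\item[(ii)] Fix $\e>0$ and let $p\to\infty$. Then $\omega_nr^{n-1}U_\e\,dr$ converges weakly, as a measure on $[0,R]$, to the point mass $m$ at $r=R$, and $W_\e\to b$ in $C(\overline{B_R})$.
\end{enumerate}
\end{theorem}

\begin{remark}
Lemma \ref{slope} gives (i) in every smooth bounded domain, with $|\dO|$ in place of $\omega_nR^{n-1}=n\alpha_n(R)/R$. To leading order, the thickness is therefore constant along the boundary and proportional to $|\dO|$. The proportionality to volume times curvature suggested in \cite[Remark 2.3]{CLWY} does not hold at this order in general domains.
\end{remark}

For $n\le3$, a \emph{strong solution} of \eqref{KS} on $[0,T)$ is a solution with $w>0$ on $\overline\Omega\times[0,T)$ and
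\[
u,w\in C([0,T);W^{1,4})\cap C((0,T);H^2)\cap C^1((0,T);L^2).
\]
By the equations, every solution in $C([0,T);H^2)$ with $w>0$ is a strong solution.

\begin{theorem}\label{th4}
Let $\Omega=B_R\subset\R^n$ with $1\le n\le3$, let $\e,p,m,b>0$, and let $(U,W)$ be the steady state of mass $m$. There are $\delta_1,\mu,C>0$ with the following property. Suppose that $u_0,w_0\in H^2$ are positive, $w_0=b$ on $\dO$, $\int_\Omega u_0=m$, and
\[
I_0:=\|(u_0-U,w_0-W)\|_{H^2}\le\delta_1 .
\]
Then \eqref{KS} has a unique global strong solution. It is positive, it is radial if the data are radial, and
\begin{equation}\label{decay}
\|(u-U,w-W)(\cdot,t)\|_{L^\infty}\le CI_0e^{-\mu t}\qquad(t\ge0).
\end{equation}
It belongs to $C([0,\infty);H^2)$ if and only if the data satisfy the boundary condition
\begin{equation}\label{compat}
(\nabla u_0-pu_0\nabla\log w_0)\cdot\nu=0\quad\text{on }\dO.
\end{equation}
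\end{theorem}

\begin{remark}\label{rem-compat}
In \cite[Theorem 2.4]{CLWY} the data are radial, and continuity in $H^2$ at $t=0$ is asserted without listing \eqref{compat}. This condition is necessary, because the flux depends continuously in $H^1$ on $(u,w)\in H^2$ with $w>0$, so its normal trace passes to the limit $t\to0$. It must therefore be read as a hypothesis there. For data that violate it, Theorem \ref{th4} still gives all the other conclusions.
\end{remark}

\section{Existence and uniqueness}

Throughout the paper we set
\[
a=\frac2p,\qquad \kappa=a(a+1)=\frac{2(p+2)}{p^2},
\]
so that $s^{-a}$ solves $v''=\kappa v^{p+1}$ for $s>0$. For $\ell>0$ consider
\begin{equation}\label{local}
\Delta v=\kappa v^{p+1}\ \text{ in }\Omega,\qquad v=\ell^{-a}\ \text{ on }\dO.
\end{equation}
The constants $0$ and $\ell^{-a}$ are a subsolution and a supersolution, so there is a solution $v_\ell$ between them \cite{Sat}. It is positive by the strong maximum principle, and hence smooth on $\overline\Omega$. Since the nonlinearity is increasing, the comparison principle holds and $v_\ell$ is the only positive solution.

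If $(U,W)$ solves \eqref{nonlocal}, define $\ell$ by $U|_{\dO}=\e\kappa\ell^{-2}$. Then $\ell^{-a}W/b$ solves \eqref{local}. Reversing the substitution, we see that the solutions of \eqref{nonlocal} are exactly the pairs
\begin{equation}\label{param}
U=\e\kappa v_\ell^p,\quad W=b\ell^av_\ell,\qquad\text{where}\quad
M(\ell):=\int_\Omega v_\ell^p=\frac m{\e\kappa}.
\end{equation}

Fix $\rho>0$ so small that $d$ is smooth on $\overline{\Omega_\rho}$, with $|\nabla d|=1$, and the level sets $\{d=t\}$, $0\le t\le\rho$, have area $|\dO|+O(t)\ge\frac12|\dO|$; see \cite[Section 14.6]{GT}.

\begin{lemma}\label{barrier}
Let $p_0,\ell_0>0$. For $p\ge p_0$ and $0<\ell\le\ell_0$,
\[
v_\ell^p\sim(\ell+d)^{-2}\ \text{ in }\Omega,\qquad M(\ell)\sim\ell^{-1},
\]
with constants depending only on $\Omega$, $p_0$ and $\ell_0$.
\end{lemma}

\begin{proof}
Let $-\Delta\tau=1$ in $\Omega$ and $\tau=0$ on $\dO$. Then $\tau>0$ in $\Omega$, and $\partial_\nu\tau<0$ on $\dO$ by Hopf's lemma. Hence $\tau\sim d$ and $|\nabla\tau|^2+\tau\sim1$. For $g=\ell+k\tau$ with $k>0$,
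\[
\Delta g^{-a}-\kappa(g^{-a})^{p+1}
=\kappa g^{-a-2}\Big[k^2\Big(|\nabla\tau|^2+\frac\tau{a+1}\Big)+\frac{k\ell}{a+1}-1\Big].
\]
Since $1<a+1\le1+2/p_0$, the bracket is negative throughout $\Omega$ for a small $k=k_1$ and positive for a large $k=k_2$. Both values depend only on $\Omega,p_0,\ell_0$. As $g^{-a}=v_\ell$ on $\dO$, comparison gives
\[
(\ell+k_2\tau)^{-2}\le v_\ell^p\le(\ell+k_1\tau)^{-2}.
\]
This is the first claim. By the coarea formula, the contribution of $\Omega_\rho$ to $M(\ell)$ is comparable to $\int_0^\rho(\ell+t)^{-2}dt\sim\ell^{-1}$. The rest of $\Omega$ contributes $O(1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
If $t\ge1$, then $t$ times a solution of the equation in \eqref{local} is a supersolution. So for $\ell<\ell'$ comparison gives $v_{\ell'}\le v_\ell\le(\ell'/\ell)^av_{\ell'}$, and the first inequality is strict near $\dO$. Hence
\[
M(\ell')<M(\ell)\le(\ell'/\ell)^2M(\ell'),
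\]
so $M$ is continuous and strictly decreasing. It tends to $\infty$ as $\ell\to0$ by Lemma \ref{barrier}, and to $0$ as $\ell\to\infty$ because $M(\ell)\le|\Omega|\ell^{-2}$. Thus exactly one $\ell$ satisfies \eqref{param}.
\end{proof}

\section{Boundary-layer profile and thickness}

We first sharpen Lemma \ref{barrier} near the boundary.

\begin{lemma}\label{sharp}
Fix $p>0$ and put $f=(\ell+d)^av_\ell$. There is a constant $A$ such that $|f-1|\le Ad$ in $\Omega$ for all small $\ell$. Moreover,
\begin{equation}\label{mass}
M(\ell)=\frac{|\dO|}\ell+O(|\log\ell|)\qquad\text{as }\ell\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $|\Delta d|\le H$ in $\Omega_\rho$. Decrease $\rho$ so that $2\rho H\le a$, and let $\ell\le\rho$. By Lemma \ref{barrier}, $0<f\le K$ for some $K\ge1$ independent of $\ell$. Put $s=\ell+d$ and $\mathcal P=s\Delta-2a\nabla d\cdot\nabla$. Substituting $v_\ell=s^{-a}f$ in \eqref{local}, we find in $\Omega_\rho$
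\[
\mathcal Pf=\frac\kappa sf(f^p-1)+af\Delta d,\qquad\text{while}\qquad
\mathcal Pd=s\Delta d-2a\le-a.
\]
Take $A>K\max\{H,1/\rho\}$ and, for either sign, let $z=\pm(f-1)-Ad$. Then $z\le0$ on $\dO$ and wherever $d\ge\rho$. A positive maximum of $z$ would therefore be attained in $\Omega_\rho$. At that point $\pm(f^p-1)>0$, so
\[
0\ge\mathcal Pz\ge-aKH+aA>0,
\]
which is impossible. Hence $|f-1|\le Ad$. It follows that $f^p=1+O(d)$, and the coarea formula gives
\[
M(\ell)=\int_0^\rho\frac{|\dO|+O(t)}{(\ell+t)^2}\,dt+O(1)=\frac{|\dO|}\ell+O(|\log\ell|).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th2}]
From now on $\ell$ is the value determined by \eqref{param}. Since $M(\ell)\le|\Omega|\ell^{-2}$, we have $\ell^2\le\e\kappa|\Omega|/m$. Thus $\ell$ is bounded for $\e\le\e_0$ and $p\ge p_0$. Lemma \ref{barrier} and \eqref{param} give, uniformly in this range,
\begin{equation}\label{uniform}
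\ell\sim\e\kappa,\qquad U_\e\sim\frac\ell{(\ell+d)^2},\qquad
\Big(\frac{W_\e}b\Big)^p\sim\frac{\ell^2}{(\ell+d)^2}.
\end{equation}
For fixed $p$ this is \eqref{profile}, and the bounds in $\Omega\setminus\Omega_\delta$ follow.

Now let $\e\to0$. By \eqref{param} and \eqref{mass},
\begin{equation}\label{width}
W_\e=b\Big(1+\frac d\ell\Big)^{-a}f,\qquad
\frac1\ell=\frac1{\gamma\e}+O(|\log\e|),\qquad\text{where }\gamma=\frac{\kappa|\dO|}m.
\end{equation}
Suppose that $d(x_\e)/\e\to\theta$. If $\theta<\infty$, then $f(x_\e)\to1$, so $W_\e(x_\e)\to b(1+\theta/\gamma)^{-a}$. If $\theta=\infty$, then $W_\e(x_\e)\to0$ because $f$ is bounded. This verifies Definition \ref{def}.
\end{proof}

\section{The radial case}

The two lemmas of this section hold in every smooth bounded domain.

\subsection{Asymptotic profile near the boundary}

\begin{lemma}\label{slope}
As $\e\to0$, uniformly on $\dO$,
\[
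\partial_\nu W_\e=\frac{pmb}{(p+2)|\dO|}\,\frac1\e+O(|\log\e|),\qquad
\partial_\nu U_\e=\frac{p^4m^3}{2(p+2)^2|\dO|^3}\,\frac1{\e^2}+O\Big(\frac{|\log\e|}\e\Big).
\]
For fixed $c\in(0,b)$, uniformly on the level set $\{W_\e=c\}$,
\[
d=\big((b/c)^{p/2}-1\big)\frac{2(p+2)|\dO|}{mp^2}\,\e+O(\e^2|\log\e|).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{sharp}, $f=1$ and $|\partial_\nu f|\le A$ on $\dO$. Also $\partial_\nu d=-1$ and $U_\e=\e\kappa\ell^{-2}$ there. Hence \eqref{width} gives
\begin{align*}
\partial_\nu W_\e&=\frac{ab}\ell+O(1)=\frac{ab}{\gamma\e}+O(|\log\e|),\\
\partial_\nu U_\e&=\frac{pU_\e}b\,\partial_\nu W_\e
=\frac{\e\kappa}{\ell^2}\Big(\frac2\ell+O(1)\Big)
=\frac{2\kappa}{\gamma^3\e^2}+O\Big(\frac{|\log\e|}\e\Big).
\end{align*}
Where $W_\e=c$ we have $1+d/\ell=(bf/c)^{p/2}$. Since $f$ is bounded, this forces $d=O(\ell)$, and then $f=1+O(\ell)$. Therefore
\[
d=\big((b/c)^{p/2}-1\big)\ell+O(\ell^2),\qquad \ell=\gamma\e+O(\e^2|\log\e|).
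\]
Inserting the values of $a$, $\kappa$ and $\gamma$ gives the three formulas.
\end{proof}

\subsection{Asymptotic profile as $p\to\infty$}

\begin{lemma}\label{largep}
Fix $\e>0$. As $p\to\infty$, $U_\e\to0$ locally uniformly in $\Omega$ and $W_\e\to b$ uniformly on $\overline\Omega$.
\end{lemma}

\begin{proof}
The constants in \eqref{uniform} are uniform for $p\ge1$, and $\ell\sim\e\kappa\sim1/p$ in this range. So, with $C$ independent of $p$,
\[
U_\e\le\frac C{p\,d^2},\qquad 1\ge\frac{W_\e}b\ge(Cp^2)^{-1/p}\to1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th3}}
By uniqueness the steady state is invariant under orthogonal maps, hence radial. From $\e(r^{n-1}W_\e')'=r^{n-1}U_\e W_\e>0$ and $W_\e'(0)=0$ we get $W_\e'>0$ and $U_\e'=pU_\e W_\e'/W_\e>0$ on $(0,R]$. Since $W_\e(0)\to0$, the radius $r_\e$ is well defined for small $\e$. Part (i) is Lemma \ref{slope} with $|\dO|=\omega_nR^{n-1}=n\alpha_n(R)/R$. Part (ii) follows from Lemma \ref{largep}, because the positive measures $\omega_nr^{n-1}U_\e\,dr$ all have mass $m$. \qed

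\section{Nonlinear stability of the radial steady state}

In this section $\Omega=B_R$, $n\le3$, and all parameters are fixed. We drop the index $\e$ and put $V=\log W$, so that
\begin{equation}\label{V}
\nabla U=pU\nabla V,\qquad \e\Delta V+\e|\nabla V|^2=U.
\end{equation}

\subsection{A preliminary result}
The shape of the domain enters only through the next lemma.

\begin{lemma}\label{sign}
$\Delta V\ge0$ in $B_R$.
\end{lemma}

\begin{proof}
By \eqref{V}, $\e W^2\Delta V=UW^2-\e(W')^2$. This function is positive at $r=0$, and its derivative is
\[
(p+2)UWW'-2\e W'W''=pUWW'+2\e\,\frac{n-1}r\,(W')^2\ge0.\qedhere
\]
\end{proof}

\subsection{Reformulation and linear stability}
Conservation of mass produces a zero eigenvalue. To remove it, we replace the first equation of \eqref{KS} by
\begin{equation}\label{damped}
u_t=\nabla\cdot(\nabla u-pu\nabla\log w)-\frac um\int_\Omega(u-U).
\end{equation}
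The mass $\sigma(t)=\int_\Omega u$ then solves $\sigma'=-\sigma(\sigma-m)/m$, so $\sigma\equiv m$ if $\sigma(0)=m$. For data of mass $m$, the two problems thus have the same strong solutions.

For positive $u,w$ define $y=(\xi,\psi)$ by
\begin{equation}\label{change}
u=Ue^{\xi+p\psi},\qquad w=We^\psi.
\end{equation}
Since $n\le3$, both $H^2$ and $W^{1,4}$ are Banach algebras embedded in $C(\overline\Omega)$. Hence \eqref{change} preserves the regularity classes in Theorem \ref{th4} in both directions, and $\|y(0)\|_{H^2}\le CI_0$ when $I_0$ is small. The flux becomes $u\nabla\xi$, so the boundary conditions are $\partial_\nu\xi=0$ and $\psi=0$. Dividing \eqref{damped} by $u$ and the nutrient equation by $w$, and using \eqref{V}, we obtain
\begin{equation}\label{system}
\begin{aligned}
\xi_t+p\psi_t&=\Delta\xi+p\nabla V\cdot\nabla\xi+\nabla(\xi+p\psi)\cdot\nabla\xi-\frac1m\int_\Omega U(e^{\xi+p\psi}-1),\\
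\psi_t&=\e\Delta\psi+2\e\nabla V\cdot\nabla\psi+\e|\nabla\psi|^2-U(e^{\xi+p\psi}-1).
\end{aligned}
\end{equation}
We work in the spaces
\[
X=(L^2)^2,\qquad E=(W^{1,4})^2,\qquad D=\{y\in(H^2)^2:\ \partial_\nu\xi=\psi=0\text{ on }\dO\}.
\]
They are related by the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|y\|_E\le C\|y\|_{H^2}^{7/8}\|y\|_X^{1/8}.
\end{equation}
Subtract $p$ times the second equation of \eqref{system} from the first, and separate the linear terms. The system becomes
\[
y'=Ly+N(y),\qquad L=L_0+L_1,\qquad L_0y=(\Delta\xi-p\e\Delta\psi,\ \e\Delta\psi).
\]
Here $L$ has domain $D$, and $L_1:(H^1)^2\to X$ is bounded. The remainder $N$ consists of products of two gradients, of $U(e^{\xi+p\psi}-1-\xi-p\psi)$, and of the integral of the latter. Thus $N(0)=0$ and, on bounded subsets of $E$,
\begin{equation}\label{N}
\|N(y)-N(\tilde y)\|_X\le C(\|y\|_E+\|\tilde y\|_E)\|y-\tilde y\|_E.
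\end{equation}

We use the following standard facts about a generator $G$ of an analytic semigroup on $X$ with dense domain $D$; see \cite[Sections 2.1--2.4, Proposition 4.2.1 and Theorem 4.3.1]{Lun}.
\begin{enumerate}
\item[(S1)] If $G_1$ is linear and $\|G_1y\|_X\le C\|y\|_D^{1/2}\|y\|_X^{1/2}$ on $D$, then $G+G_1$, with domain $D$, also generates an analytic semigroup.
\item[(S2)] If the real parts of the spectrum of $G$ have supremum less than $-\omega$, then $\|e^{tG}\|_{X\to X}+t\|e^{tG}\|_{X\to D}\le Ce^{-\omega t}$ for $t>0$.
\item[(S3)] Let $g\in C([0,T];X)$ and $z(t)=\int_0^te^{(t-s)G}g(s)\,ds$. Then $z$ is H\"older continuous on $[0,T]$ with values in any intermediate space $E$ satisfying \eqref{GN}. If $g$ is H\"older continuous, then $z\in C([0,T];D)\cap C^1([0,T];X)$ and $z'=Gz+g$.
\end{enumerate}

\begin{lemma}\label{spec}
The operator $L$ generates an analytic semigroup on $X$, and for some $\mu>0$,
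\begin{equation}\label{smooth}
\|e^{tL}\|_{X\to X}\le Ce^{-2\mu t},\qquad \|e^{tL}\|_{X\to E}\le Ct^{-7/8}e^{-2\mu t}\qquad(t>0).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta_D$ and $\Delta_N$ be the Dirichlet and Neumann Laplacians. For $\lambda\ne0$ with $|\arg\lambda|\le3\pi/4$, the equation $(\lambda-L_0)y=h$ has the unique solution
\[
\psi=(\lambda-\e\Delta_D)^{-1}h_2,\qquad \xi=(\lambda-\Delta_N)^{-1}(h_1-p\e\Delta\psi).
\]
Both Laplacians are self-adjoint and nonpositive, so $\|\Delta\psi\|_{L^2}\le C\|h\|_X$ and $\|y\|_X\le C|\lambda|^{-1}\|h\|_X$. Hence $L_0$ generates an analytic semigroup, and so does $L$ by (S1). Since $D$ embeds compactly in $X$, the spectrum of $L$ consists of eigenvalues, and only finitely many lie to the right of any vertical line. By (S2) and \eqref{GN}, it suffices to exclude eigenvalues with $\re\lambda\ge0$.

Suppose that $Ly=\lambda y$ with $y\in D$ complex-valued and $\re\lambda\ge0$. With $\phi=U(\xi+p\psi)$, the linear part of \eqref{system} gives
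\begin{equation}\label{eigen}
\lambda\phi=\nabla\cdot(U\nabla\xi)-\frac Um\int_\Omega\phi,\qquad
\lambda\psi=\e\Delta\psi+2\e\nabla V\cdot\nabla\psi-\phi.
\end{equation}
Integrating the first equation gives $(\lambda+1)\int_\Omega\phi=0$, so $\int_\Omega\phi=0$. Testing it with $\bar\xi$ then gives $\lambda\int_\Omega\phi\bar\xi=-\int_\Omega U|\nabla\xi|^2$. Consequently
\[
\re\int_\Omega\phi\bar\xi\le0.
\]
Indeed, if $\lambda\neq0$ this follows from $\re(1/\lambda)\ge0$. If $\lambda=0$, then $\xi$ is constant and the integral vanishes.

Now test the second equation of \eqref{eigen} with $p\bar\psi=\bar\phi/U-\bar\xi$ and take real parts. Since $2\re\int_\Omega\bar\psi\,\nabla V\cdot\nabla\psi=-\int_\Omega|\psi|^2\Delta V$, we get
\[
p\re\lambda\int_\Omega|\psi|^2+p\e\int_\Omega\big(|\nabla\psi|^2+|\psi|^2\Delta V\big)+\int_\Omega\frac{|\phi|^2}U
=\re\int_\Omega\phi\bar\xi\le0.
\]
By Lemma \ref{sign}, every term on the left is nonnegative. Hence $\phi=0$ and $\nabla\psi=0$. As $\psi=0$ on $\dO$, we conclude that $y=0$.
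\end{proof}

\subsection{Proof of Theorem \ref{th4}}
Let $y_0=(\xi_0,\psi_0)$ correspond to $(u_0,w_0)$ under \eqref{change}. Then $\psi_0=0$ on $\dO$, and $y_0\in D$ exactly when \eqref{compat} holds.

\smallskip
\emph{Step 1: the linear evolution.} We claim that
\begin{equation}\label{free}
e^{tL}y_0\in C([0,\infty);E),\qquad \|e^{tL}y_0\|_E\le C_1I_0e^{-\mu t}.
\end{equation}
For data in $D$ this follows from \eqref{smooth}, because $e^{tL}$ commutes with $L$. Since $(0,\psi_0)\in D$, it remains to consider $\hat y=(\xi_0,0)$, and by \eqref{smooth} only for $t\le1$. We have
\[
e^{tL}\hat y=e^{tL_0}\hat y+\int_0^te^{(t-s)L}L_1e^{sL_0}\hat y\,ds,\qquad
e^{tL_0}\hat y=(e^{t\Delta_N}\xi_0,0).
\]
The Neumann heat semigroup is strongly continuous on $W^{1,4}$, which is the complex interpolation space halfway between $L^4$ and the domain of $\Delta_N$ in $L^4$ \cite{See}. This controls the first term. The integral is controlled by \eqref{smooth} and (S3), and \eqref{free} follows.

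\smallskip
\emph{Step 2: global existence and decay.} Consider the equation
\begin{equation}\label{duhamel}
y(t)=\Phi(y)(t):=e^{tL}y_0+\int_0^te^{(t-s)L}N(y(s))\,ds
\end{equation}
in the Banach space of those $y\in C([0,\infty);E)$ for which $\|y\|_*=\sup_{t\ge0}e^{\mu t}\|y(t)\|_E$ is finite. By \eqref{free}, $\|\Phi(0)\|_*\le C_1I_0$. Since $t^{-7/8}e^{-\mu t}$ is integrable on $(0,\infty)$, \eqref{N} and \eqref{smooth} give, on the unit ball,
\[
\|\Phi(y)-\Phi(\tilde y)\|_*\le C_2(\|y\|_*+\|\tilde y\|_*)\|y-\tilde y\|_*.
\]
For small $I_0$, the map $\Phi$ is therefore a contraction of the ball $\|y\|_*\le2C_1I_0$ into itself. Its fixed point defines a positive pair $(u,w)$ by \eqref{change}. This pair satisfies \eqref{decay}, because $E$ embeds in $(L^\infty)^2$.

\smallskip
\emph{Step 3: regularity.} Let $0<t_0<T$. The term $e^{tL}y_0$ is smooth for $t>0$ with values in $D$. By the first part of (S3), $y$ is H\"older continuous from $[t_0,T]$ to $E$, so by \eqref{N} $N(y)$ is H\"older continuous from $[t_0,T]$ to $X$. The second part of (S3), applied from an arbitrary initial time $t_0>0$, shows that
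\[
y\in C((0,\infty);D)\cap C^1((0,\infty);X),\qquad y'=Ly+N(y).
\]
Thus $(u,w)$ is a strong solution of the problem modified by \eqref{damped}, and hence of \eqref{KS}.

If \eqref{compat} holds, then $e^{tL}y_0$ is continuous in $D$ and Lipschitz in $X$ on $[0,T]$. By \eqref{GN} it is H\"older continuous in $E$. We may then take $t_0=0$, which gives $(u,w)\in C([0,\infty);H^2)$. The converse was shown in Remark \ref{rem-compat}.

\smallskip
\emph{Step 4: uniqueness.} Let $(\tilde u,\tilde w)$ be another strong solution with the same data. By continuity, $\tilde u>0$ on $\overline\Omega\times[0,T]$ for some $T>0$. On any such interval, the corresponding $\tilde y\in C([0,T];E)$ solves \eqref{duhamel}, so
\[
\|y(t)-\tilde y(t)\|_E\le C_T\int_0^t(t-s)^{-7/8}\|y(s)-\tilde y(s)\|_E\,ds.
\]
The singular Gronwall inequality \cite[Lemma 7.1.1]{Henry} gives $\tilde y=y$ on $[0,T]$. Since $u$ has a positive lower bound, $\tilde u$ cannot reach zero at a first time, and the two solutions agree wherever both are defined. Finally, \eqref{KS} is invariant under orthogonal maps, so uniqueness shows that radial data give radial solutions. \qed

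\end{document}
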